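\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathrm{N}}
\newcommand{\OO}{\mathfrak{O}_k}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)_3}

\begin{document}

\title{Discrepancy bounds for the value-distribution of cubic Hecke $L$-functions}
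\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{value-distribution, discrepancy, cubic characters, mollifiers, bilinear forms}
\subjclass[2020]{11R42, 11M41}

\begin{abstract}
Let $k=\mathbb{Q}(\sqrt{-3})$ and $L_c(s)=\zeta_{k(c^{1/3})}(s)/\zeta_k(s)$, where $c\equiv1\pmod 9$ is square free of norm at most $Y$. Akbary and Hamieh found the limiting distributions of $\log L_c(\sigma)$ and $L_c'/L_c(\sigma)$ for fixed $\sigma>1/2$. We prove their theorem, unconditionally and with an error term, whenever $\sigma\le1$ and $(\sigma-\frac12)\log Y\to\infty$. For the logarithmic derivative this range cannot be extended towards the critical line unless the Generalized Riemann Hypothesis fails. For the logarithm we also obtain the Keating--Snaith law at most points within $O(1/\log Y)$ of the central point. For fixed $\sigma>1$ we use bilinear forms to improve the usual rate $(\log Y)^{-\sigma}$ by a power of $\log Y$. For $\sigma\le 3/2$ the new rate is $(\log Y)^{1-2\sigma+o(1)}$.
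\end{abstract}

\maketitle

\section{INTRODUCTION}

To the right of the critical line, the values of a family of $L$-functions usually follow the law of a random Euler product. For quadratic characters this goes back to Chowla and Erd\H{o}s \cite{CE}, who treated $\sigma>3/4$, and Elliott \cite{El} supplied an error term at $\sigma=1$. The benchmark for the rate of convergence in such theorems is the following result from \cite{LLR}.

\begin{thm}[\bf Lamzouri--Lester--Radziwi{\l}{\l}]
Fix $\frac12<\sigma<1$. Uniformly over rectangles $\mathcal R$ with sides parallel to the axes, the proportion of $t\in[T,2T]$ with $\log\zeta(\sigma+it)\in\mathcal R$ differs from its limit by $O((\log T)^{-\sigma})$.
\end{thm}

Analogues for discrete families were given by Hamieh and McClenagan \cite{HM} and by Mine \cite{Mi}, among others. A discrepancy theorem at the scale $(\log Y\log\log Y)^{-\sigma}$, for quadratic characters of conductor up to $Y$, appears in the recent preprint \cite{Q}. In another direction, Lee \cite{Lee} bounded the discrepancy for $\zeta(s)$ with $\sigma-\frac12$ as small as $(\log\log T)^2/\log T$.

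This paper is about cubic characters. Let $k=\mathbb{Q}(\sqrt{-3})$ and $\OO=\mathbb{Z}[\zeta_3]$. Let $\cC(Y)$ be the set of square free $c\in\OO$ with $c\ne1$, $c\equiv1\pmod9$ and $\N(c)\le Y$, and let $\mathcal N(Y)\asymp Y$ be its cardinality. With $\chi_c=\leg{\cdot}{c}$ we have
\[
L_c(s):=\frac{\zeta_{k(c^{1/3})}(s)}{\zeta_k(s)}=L(s,\chi_c)L(s,\overline{\chi}_c).
\]
For real $\sigma$ with $L_c(\sigma)\neq0$ put
\[
\cL_c(\sigma)=\begin{cases}\log L_c(\sigma)&\text{(Case 1)},\\ L_c'/L_c(\sigma)&\text{(Case 2)}.\end{cases}
\]
The corresponding local terms are
\[
f_\fp(\xi)=\begin{cases}-2\log|1-\xi\N(\fp)^{-\sigma}|&\text{(Case 1)},\\[1mm] -2\Re\dfrac{\xi\log\N(\fp)}{\N(\fp)^\sigma-\xi}&\text{(Case 2)},\end{cases}
\qquad\text{and we set}\qquad P_x(\chi)=\sum_{\N(\fp)\le x}f_\fp(\chi(\fp)).
\]
Let $\fl=\langle1-\zeta_3\rangle$ and $X(\fl)=1$. For $\fp\ne\fl$ let the $X(\fp)$ be independent, equal to $0$ with probability $1/(\N(\fp)+1)$ and otherwise uniform on the cube roots of unity. Let $F_\sigma$ be the distribution function of $P_\infty(X)$ and $\varphi_\sigma$ its characteristic function. The main theorem of \cite{AH} can be stated as follows.

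\begin{thm}[\bf Akbary--Hamieh]\label{AH}
Fix $\sigma>\frac12$. In both cases $F_\sigma$ has a smooth density $M_\sigma$, and
\[
D_\sigma(Y):=\sup_{z\in\mathbb R}\left|\frac{\#\{c\in\cC(Y):L_c(\sigma)\ne0,\ \cL_c(\sigma)\le z\}}{\mathcal N(Y)}-F_\sigma(z)\right|\longrightarrow0\qquad(Y\to\infty).
\]
\end{thm}

A two dimensional version is proved in \cite{AH2}. The proof of Theorem \ref{AH} gives no rate, and it rests on a zero density estimate that loses a factor $Y^\epsilon$, which confines it to fixed $\sigma$. Our first theorem removes both limitations.

\begin{thm}\label{T1}
Uniformly for large $Y$ and $\frac12<\sigma\le1$,
\[
D_\sigma(Y)\ll\frac1{((\sigma-\frac12)\log Y)^{\sigma}}\times\begin{cases}1&\text{in (Case 1)},\\ 1+(\sigma-\frac12)\log\log Y&\text{in (Case 2)}.\end{cases}
\]
\end{thm}

\begin{cor}\label{C1}
Let $\sigma=\sigma(Y)\in(\frac12,1]$ and $\eta=\sigma-\frac12$.
\begin{enumerate}[label=(\roman*)]
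\item If $\eta\log Y\to\infty$, then $D_\sigma(Y)\to0$ in both cases. If also $\eta\to0$, then $\log L_c(\sigma)/\sqrt{2\log(1/\eta)}$ and $\sqrt2\,\eta\,L_c'/L_c(\sigma)$ each converge in distribution to a standard Gaussian.
\item Assume the Riemann Hypothesis for every $L(s,\chi_c)$. Then in (Case 2), $D_\sigma(Y)\to0$ if and only if $\eta\log Y\to\infty$.
\end{enumerate}
\end{cor}

In (Case 1) a Gaussian law should persist up to $\sigma=\frac12$. This is the conjecture of Keating and Snaith \cite{KS} for our family, and McGoldrick \cite{McG} has proved a one-sided form of it for such families. We do not reach the central point itself, but we obtain the two-sided law at most nearby points, on the real axis or on the critical line.

\begin{thm}\label{T2}
Let $d_Y(s)$ be the supremum distance between the standard normal distribution function and that of $\log|L(s,\chi_c)|/\sqrt{\frac12\log\log Y}$ on $\cC(Y)$. For every fixed complex $\tau\ne0$,
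\[
\lim_{Y\to\infty}\int_0^1d_Y\Big(\frac12+\frac{\tau t}{\log Y}\Big)\,dt=0 .
\]
\end{thm}

For fixed $\sigma$, the exponent $\sigma$ in all the bounds above has a common source. Only about $\log Y$ of the values $\chi_c(\fp)$ can be jointly equidistributed, and the last of them has weight about $(\log Y)^{-\sigma}$. We pass this exponent for every $\sigma>1$. We know of no earlier bound that does so for a family of characters of fixed order.

\begin{thm}\label{T3}
Fix $\sigma>\frac12$.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma>1$, then in both cases
\[
D_\sigma(Y)\ll_\sigma\frac{(\log\log Y)^{O_\sigma(1)}}{(\log Y)^{\kappa(\sigma)}},\qquad
\kappa(\sigma)=\begin{cases}2\sigma-1,&1<\sigma\le\frac32,\\ \sigma+1-\frac1{2\sigma-1},&\sigma\ge\frac32.\end{cases}
\]
\item Let $\sigma\le1$, and suppose that no Hecke $L$-function of finite order over $k$ vanishes in $\Re(s)>\frac78$. Then $D_\sigma(Y)\ll_\sigma(\log Y\log\log Y)^{-\sigma}$ in (Case 1). In (Case 2) the same bound holds with an extra factor $\log\log Y$.
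\end{enumerate}
\end{thm}

\begin{remarks}\quad
\begin{enumerate}[label=(\alph*)]
\item The hypothesis in Theorem \ref{T3}(ii) is Theorem 1.1 of the preprint \cite{OAI}. It is needed for no other theorem in this paper. That part is a cubic counterpart of the result in \cite{Q}.
\item As explained in \cite{AH}, $\cL_c(1)$ equals, up to an additive constant, the error term in the Brauer--Siegel formula for $k(c^{1/3})$ in (Case 1), and the Euler--Kronecker constant of this field in (Case 2). Theorem \ref{T1} gives their distribution functions with errors $O(1/\log Y)$ and $O(\log\log Y/\log Y)$. Theorem \ref{T3}(ii) saves a further $\log\log Y$.
\item Gaussian laws near the critical line were obtained by Hough \cite{Ho} for two other families, and by Lester \cite{Les} for $\zeta'/\zeta$.
\item For fixed $\sigma$ we expect $D_\sigma(Y)$ to decay like a power of $Y$, and we are far from proving this. The method behind Theorem \ref{T3}(i) gains no power of $\log Y$ when $\sigma\le1$, for the reason given in Section \ref{S6}.
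\end{enumerate}
\end{remarks}

We turn to the method. Throughout,
\[
\ell=\log Y,\qquad \ell_2=\log\log Y,\qquad\eta=\sigma-\tfrac12,\qquad H=(\eta\ell)^{1/2},\qquad B=7\sigma/\eta,
\]
and $\nu=0$ in (Case 1), $\nu=1$ in (Case 2). The average over $\cC(Y)$ is written $\E_Y$. We fix a sufficiently small absolute constant $\epsilon_1>0$, and $\theta$ denotes a small positive constant. The theorems follow from three propositions.

\begin{prop}\label{PA}
Let $\frac12<\sigma\le1$, let $H$ exceed a large absolute constant, and let $x=Y^{\epsilon_1/H}$. The following hold for all but $O(Ye^{-\theta H})$ elements $c\in\cC(Y)$.
\begin{enumerate}[label=(\roman*)]
\item $L_c(\sigma)\ne0$ and $\cL_c(\sigma)=P_x(\chi_c)+O(\eta^{-\nu}e^{-\theta H})$.
\item If $\eta\le10^{-5}$, then $|L(w,\chi_c)|\le e^{O(H^2)}|L(\sigma,\chi_c)|$ for $|w-\sigma|\le7\eta$.
\end{enumerate}
Moreover, for fixed $\sigma>\frac12$ and $x=\ell^B$, we have $L_c(\sigma)\ne0$ and $\cL_c(\sigma)=P_x(\chi_c)+O(\ell^{-3\sigma})$ with $O(Y\ell^{-3\sigma})$ exceptions.
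\end{prop}

The proof uses no zero density theorem. Following Radziwi{\l}{\l} and Soundararajan \cite{RS}, we show that $L(s,\chi_c)$ times a mollifier is close to $1$ in mean square. Twisted second moments at the central point were evaluated by David, de Faveri, Dunn and Stucky \cite{DFDS}, and for higher orders in \cite{DIPP}. We need only an upper bound at shifted points, for which positivity permits a short direct argument.

\begin{prop}\label{PB}
Put $\displaystyle I(x,T)=\int_{-T}^T\big|\E_Ye^{iyP_x(\chi_c)}-\varphi_\sigma(y)\big|\frac{dy}{|y|}$.
\begin{enumerate}[label=(\roman*)]
\item If $\frac12<\sigma\le1$, $H$ is large and $T=\theta\eta^\nu(\eta\ell)^\sigma(1+\eta\ell_2)^{-\nu}$, then $I(Y^{\epsilon_1/H},T)\ll e^{-\theta H}$.
\item For fixed $\sigma>\frac12$ and $T=\ell^\sigma\ell_2^{-2}$, we have $I(\ell^B,T)\ll\ell^{-3\sigma}$.
\item Under the hypotheses of Theorem \ref{T3}(ii), the last bound holds with $T=\theta(\ell\ell_2)^\sigma\ell_2^{-\nu}$.
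\end{enumerate}
\end{prop}

The main new ingredient is cancellation at higher frequencies.

\begin{prop}\label{PC}
Fix $\sigma>1$, and let $x=\ell^B$ and $T=\ell^\sigma\ell_2^{-2}$. The set $\cC(Y)\setminus\cC(Y^{3/4})$ can be partitioned into classes $\cC_j$, indexed by integers $j$ with $1\le2^j\le\ell$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\#\{c\in\cC_j:P_x(\chi_c)\in\mathcal I\}\ll2^{-j}Y/T$ for every interval $\mathcal I$ of length $1/T$;
\item $\displaystyle\sum_{c\in\cC_j}e^{iyP_x(\chi_c)}\ll Ye^{-\ell_2^2}$ whenever $T/2\le|y|\le U_j:=(2^{-j}\ell^2\ell_2^{-10-4\eta})^\eta$.
\end{enumerate}
\end{prop}

Here we factor $c=ab$ and raise the resulting bilinear form to a high power, in the spirit of Vinogradov's treatment of zeta sums (see \cite[Section 8.5]{IK}).

\medskip
Section 2 deduces the theorems from these propositions. Section 3 collects estimates for characters. The three propositions are proved in Sections 4, 5 and 6.

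\medskip
\noindent{\bf Notation.} The letters $\theta$ and $C$ denote small and large positive constants that may change from line to line. These and all implied constants are absolute, except that they may depend on $\sigma$ when $\sigma$ is fixed. We always take $Y$ large. Gothic letters denote non-zero ideals of $\OO$, and $\fp$ is prime. An element is \emph{primary} if it is $\equiv1\pmod3$. We put $\Omega=\{0,1,\zeta_3,\zeta_3^2\}$ and $\omega_\fp=\N(\fp)^{-\sigma}(\log\N(\fp))^\nu$. For a function $g$ on $\Omega$ we write $\|g\|=\max|g|$.

\section{DISTRIBUTIONS AND PROOFS OF THE THEOREMS}

\subsection{The random model}
Define $\tX$ like $X$, but with probability $1/\N(\fp)$ for the value $0$. Extend both completely multiplicatively, and let $W$ stand for either. Expanding $f_\fp$ in powers of $\xi$ shows that, for $\xi\in\Omega$,
\begin{equation}\label{local}
f_\fp(\xi)=2\alpha_\fp\Re\xi+\beta_\fp|\xi|^2,\qquad|\alpha_\fp|\asymp\omega_\fp,\quad\beta_\fp\ll\omega_\fp\N(\fp)^{-2\sigma},
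\end{equation}
with $\alpha_\fp,\beta_\fp$ real. For $z\ge3$, Chebyshev's estimate and \eqref{local} give
\begin{equation}\label{tail}
\sum_{\N(\fp)>z}\omega_\fp^2\log\N(\fp)\ll\frac{(\eta^{-1}+\log z)^{2\nu}}{\eta z^{2\eta}},\qquad
\E|P_\infty(X)-P_z(X)|^2\ll\sum_{\N(\fp)>z}\omega_\fp^2 .
\end{equation}
We often use Hoeffding's inequality. If $S$ is a sum of independent centred variables bounded by numbers $r_i$, and $v=\sum r_i^2$, then
\begin{equation}\label{hoeff}
\E e^{t\Re S}\le e^{t^2v/2}\quad(t\in\mathbb R),\qquad\E|S|^K\le(CKv)^{K/2}\quad(K\ge1).
\end{equation}

\begin{lem}\label{decay}\quad
\begin{enumerate}[label=(\roman*)]
\item If $\fp\ne\fl$, $u\in\mathbb C$, $|u|\le1$ and $\beta\in\mathbb R$, then $\big|\E\exp\big(i\Re(uW(\fp))+i\beta|W(\fp)|^2\big)\big|\le e^{-\theta|u|^2}$.
\item For $\frac12<\sigma\le1$ we have $\sup M_\sigma\ll\eta^\nu$.
\item For fixed $\sigma$ we have $\E e^{iyP_x(W)}\ll\exp(-\theta|y|^{1/(2\sigma)})$ if $x=\infty$, or if $x=\ell^B$ and $|y|\le\ell^\sigma$.
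\end{enumerate}
\end{lem}

\begin{proof}
We have $W(\fp)\neq0$ with probability at least $3/4$. Given this, $\Re(uW(\fp))$ lies in $[-1,1]$ and has variance $|u|^2/2$. This proves (i).

Let $z=C(1+|y|)^{1/(\sigma-1/4)}$, so that $|2y\alpha_\fp|\le1$ for $\N(\fp)>z$. By (i),
\[
|\E e^{iyP_x(W)}|\le\exp\Big(-\theta y^2\sum_{z<\N(\fp)\le x}\omega_\fp^2\Big).
\]
The primes with $z<\N(\fp)\le2z$ give (iii). If $\sigma\le1$ and $x=\infty$, the sum is $\gg\eta^{-2\nu}z^{-2\eta}/\log z$, and $z^{2\eta}\ll(1+|y|)^{4/3}$. Hence $|\varphi_\sigma(y)|\le\exp(-\theta\eta^{-2\nu}\min(y^2,|y|^{1/2}))$, and (ii) follows by Fourier inversion.
\end{proof}

For a finite signed measure put $\|\mu\|_*=\sup_z|\mu((-\infty,z])|$. Let $\mu$ be the law of $P_x(\chi_c)$ on $\cC(Y)$. Esseen's smoothing inequality (see \cite[Chapter II.7]{T}) states that
\begin{equation}\label{esseen}
\|\mu-dF_\sigma\|_*\ll I(x,T)+T^{-1}\sup M_\sigma .
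\end{equation}
If $\cL_c(\sigma)$ is defined and within $\delta_1$ of $P_x(\chi_c)$ outside a proportion $\delta_2$ of $\cC(Y)$, then
\begin{equation}\label{transfer}
D_\sigma(Y)\le\|\mu-dF_\sigma\|_*+\delta_1\sup M_\sigma+\delta_2 .
\end{equation}

\subsection{Near the critical line}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $H$ is large, since otherwise the bound is trivial. Insert Propositions \ref{PA}(i) and \ref{PB}(i) and Lemma \ref{decay}(ii) in \eqref{esseen} and \eqref{transfer}. This gives $D_\sigma(Y)\ll e^{-\theta H}+(\eta\ell)^{-\sigma}(1+\eta\ell_2)^\nu$, and $e^{-\theta H}\ll H^{-2\sigma}=(\eta\ell)^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The first claim follows from Theorem \ref{T1}. The variable $P_\infty(X)$ is a sum of independent, uniformly bounded terms and has mean $O(1)$. As $\eta\to0$ its variance is asymptotic to $2\sum\omega_\fp^2$, that is, to $2\log(1/\eta)$ in (Case 1) and $1/(2\eta^2)$ in (Case 2). Lindeberg's theorem completes the proof of (i).

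Under the Riemann Hypothesis, Hadamard's factorization gives
\[
\frac{L_c'}{L_c}(\sigma)=-\log\N(c)+O(1)+2\sum_\rho\Re\frac1{\sigma-\rho}>-2\ell
\]
for every $c\in\cC(Y)$, where $\rho$ runs over the non-trivial zeros of $L(s,\chi_c)$. If $\eta\ell\le A$ along a sequence of $Y$, then $D_\sigma(Y)\ge F_\sigma(-2\ell)\ge F_\sigma(-2A/\eta)$. The last quantity tends to a positive limit by Lindeberg's theorem. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\sigma$ so that $H^2=\ell_2^{1/5}$. Then $\log(1/\eta)\sim\ell_2$, and Corollary \ref{C1} gives $d_Y(\sigma)\to0$. Let $c$ satisfy (i) and (ii) of Proposition \ref{PA}, and put $G(w)=L(w,\chi_c)/L(\sigma,\chi_c)$. By Jensen's formula, $G$ has $O(H^2)$ zeros $\rho$ with $|\rho-\sigma|\le3\eta$. The function $G(w)\prod_\rho\frac{\sigma-\rho}{w-\rho}$ equals $1$ at $\sigma$, has no zeros in this disc, and is at most $e^{O(H^2)}$ for $|w-\sigma|\le7\eta$ by the maximum principle. So the Borel--Carath\'eodory theorem gives
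\[
\big|\log|G(w)|\big|\ll H^2+\sum_\rho\log\frac{5\eta}{|w-\rho|}\qquad(|w-\sigma|\le2\eta).
\]
The segment $w=\frac12+\tau t/\ell$, $0\le t\le1$, lies in the last disc and has length $|\tau|\eta/H^2$. Hence $\int_0^1|\log|G(w)||\,dt\ll_\tau H^2\log H$. It follows that the proportion of $c\in\cC(Y)$ with $|\log|G(w)||>\ell_2^{1/3}$ tends to $0$ on average over $t$. This proves the theorem.
\end{proof}

\subsection{Fixed $\sigma$}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $x=\ell^B$. By Proposition \ref{PA} and \eqref{transfer} it suffices to bound $\|\mu-dF_\sigma\|_*$. Part (ii) then follows from \eqref{esseen} and Proposition \ref{PB}(iii).

For (i), let $T=\ell^\sigma\ell_2^{-2}$. Fix a real Schwartz function $\phi$ whose transform $\int\phi(t)e^{iyt}dt$ is $1$ for $|y|\le\frac12$ and $0$ for $|y|\ge1$. Put $\phi_U(t)=U\phi(Ut)$. By Fourier inversion, Proposition \ref{PB}(ii) and Lemma \ref{decay}(iii),
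\[
\|\mu*\phi_T-dF_\sigma\|_*\ll I(x,T)+\int_{|y|>T/2}|\varphi_\sigma(y)|\frac{dy}{|y|}\ll\ell^{-3\sigma}.
\]
Let $\mu_j$ be the part of $\mu$ that comes from $\cC_j$. The rest of $\mu$ has mass $O(Y^{-1/4})$.

Fix $j$ and put $U=\max(T,U_j)$. The function $\mu_j*\phi_U-\mu_j*\phi_T$ is either zero or has spectrum in $T/2\le|y|\le U_j$. By Proposition \ref{PC}(ii) it is $O(\ell^{-3\sigma})$, both pointwise and in the norm $\|\cdot\|_*$. By Proposition \ref{PC}(i) we have $\mu_j*\phi_T\ll2^{-j}$ pointwise, and therefore $\mu_j*\phi_U\ll2^{-j}$.

A Fej\'er kernel with spectrum in $[-U/2,U/2]$ has the same convolution with $\mu_j$ as with $\mu_j*\phi_U$. Since $\mu_j\ge0$, every interval of length $1/U$ thus has $\mu_j$-measure $O(2^{-j}/U)$. The rapid decay of $\phi$ now gives $\|\mu_j-\mu_j*\phi_U\|_*\ll2^{-j}/U$. With $h=2^{-j}\ell\le\ell$ we conclude that
\[
\|\mu_j-\mu_j*\phi_T\|_*\ll\ell^{-3\sigma}+\ell_2^{C}\min\big(h\ell^{-1-\sigma},\,h^{1-\eta}\ell^{-1-\eta}\big).
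\]
If $\eta\le1$, the second entry of the minimum is at most $\ell^{1-2\sigma}$. If $\eta>1$, the minimum is at most the geometric mean with weights $1-1/\eta$ and $1/\eta$, which is $\ell^{-1-\sigma+1/(2\eta)}$. Summing over the $O(\ell_2)$ values of $j$ finishes the proof.
\end{proof}

\section{PRELIMINARIES ON CHARACTERS}

\subsection{Two averages}
For any $c\in\OO$, let $\chi_c$ be the completely multiplicative function on ideals with $\chi_c(\fl)=1$ and $\chi_c(\langle n\rangle)=\leg cn$ for primary $n$. By cubic reciprocity this agrees with the earlier definition for $c\in\cC(Y)$; see \cite[Section 3.2]{AH}. We have $\chi_{ab}=\chi_a\chi_b$.

Let $\tE_Z$ be the average over all $c\in\OO$ with weights proportional to $e^{-\N(c)/Z}$. For $g\ge0$ we have $\E_Zg\ll\tE_Zg$. Put $e(z)=\exp(2\pi i(z+\bar z))$. If $g$ is periodic modulo $q$, Poisson summation gives
\begin{equation}\label{poisson}
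\sum_{c\in\OO}g(c)e^{-\N(c)/Z}=\frac{2\pi Z}{\sqrt3}\sum_{h\in\OO}\hat g(h)\exp\Big(-\frac{4\pi^2Z\N(h)}{3\N(q)}\Big),\qquad
\hat g(h)=\frac1{\N(q)}\sum_{r\bmod q}g(r)\,e\Big(\frac{hr}{q\sqrt{-3}}\Big).
\end{equation}
In particular,
\begin{equation}\label{short}
\tE_Z\chi_c(\fm)=\E\tX(\fm)+O(Z^{-10})\qquad(\N(\fm)\le Z^{9/10}).
\end{equation}

A \emph{polynomial of size} $Q$ is an expression $G(\chi)=\sum_{\N(\fm)\le Q}a(\fm)\chi(\fm)$ with $\sum|a(\fm)|\le Q$. Sizes multiply under products. Since $\overline{\chi}(\fm)=\chi(\fm^2)$, the conjugate of $G$ has size $Q^2$. Any function $g$ on $\Omega$ is a cubic polynomial with coefficients $O(\|g\|)$.

In the next three lemmas $Z$ is large, and $(\Av,W)$ is either $(\E_Z,X)$ or $(\tE_Z,\tX)$.

\begin{lem}\label{orth}
If $G$ has size $Q$, then $\Av G(\chi_c)=\E G(W)+O(Q^3Z^{-1/3})$.
\end{lem}

\begin{proof}
We may assume $Q\le Z^{1/6}$. For $\tE_Z$ use \eqref{short}. For $\E_Z$, let $q$ generate the product of the primes $\fp\ne\fl$ dividing $\fm$. Consider the classes modulo $q^2$ that are not divisible by $\fp^2$ for any $\fp\mid q$. Insert $\sum_{\fd^2\mid c}\mu(\fd)$ and count lattice points in discs. Each class then contains $C_qZ+O(Z^{1/2}\log Z)$ elements of $\cC(Z)$, with $C_q$ independent of the class. On a uniformly chosen class, $\chi_c(\fm)$ has the law of $X(\fm)$. Hence $\E_Z\chi_c(\fm)=\E X(\fm)+O(\N(\fm)^2Z^{-1/3})$.
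\end{proof}

\subsection{Sums over primes}
Let $\epsilon_0>0$ be a sufficiently small absolute constant, and let $x\ge3$. We choose $\epsilon_1$ small in terms of $\epsilon_0$.

\begin{lem}\label{mom}
Let $g_\fp:\Omega\to\mathbb C$ satisfy $\E g_\fp(W(\fp))=0$. If $K\ge2$ is even and $K\log x\le\epsilon_0\log Z$, then
\[
\Av\Big|\sum_{\N(\fp)\le x}g_\fp(\chi_c(\fp))\Big|^K\le\Big(CK\sum_{\N(\fp)\le x}\|g_\fp\|^2\Big)^{K/2}.
\]
\end{lem}

\begin{proof}
Normalize so that $\sum\|g_\fp\|^2=1$. The $K$-th power is then a polynomial of size $x^{O(K)}\le Z^{1/36}$. Apply Lemma \ref{orth} and \eqref{hoeff}.
\end{proof}

The next lemma uses the blockwise truncation of the Brun--Hooley sieve \cite{FH}, in the form used for $L$-functions in \cite{RS2}.

\begin{lem}\label{fund}
Let $g_\fp:\Omega\to\mathbb R$ and $R\ge1$. Suppose that
\[
R\log x\le\epsilon_0\log Z,\qquad\sum_{\epsilon_0\log Z<\N(\fp)\le x}\|g_\fp\|^2\log\N(\fp)\le\epsilon_0\log Z.
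\]
Put $S(\chi)=\sum_{\N(\fp)\le x}g_\fp(\chi(\fp))$. Then for $-1\le t\le1$,
\[
\Av e^{itS(\chi_c)}=\E e^{itS(W)}+O(t^2e^{-R}+Z^{-1/4}).
\]
\end{lem}

\begin{proof}
Subtract from each $g_\fp$ its mean under $W$; this at most doubles $\|g_\fp\|$. The primes of norm at most $\epsilon_0\log Z$ contribute to $e^{itS}$ a factor $G$ of modulus $1$, which is a polynomial of size $Z^{O(\epsilon_0)}$.

Divide the other primes into blocks $x^{2^{-j-1}}<\N(\fp)\le x^{2^{-j}}$, $j\ge0$, and discard empty blocks. Let $S_j$ be the part of $S$ from the $j$-th block, and let $v_j$ be the sum of $\|g_\fp\|^2$ over that block. For these primes $\|g_\fp\|^2\ll\N(\fp)$, so $S_j$ has size $x^{O(2^{-j})}$. Let $K_j$ be the least even integer exceeding $Cv_j+R+j$, and put
\[
T_j=\sum_{r<K_j}\frac{(itS_j)^r}{r!},\qquad R_j=\frac{(tS_j)^{K_j}}{K_j!}.
\]
By \eqref{hoeff}, $\E R_j(W)\le t^2e^{-K_j}$ if $C$ is large. Since $|e^{itS_j}-T_j|\le R_j$, we have
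\begin{equation}\label{sandwich}
\Big|e^{itS}-G\prod_jT_j\Big|\le\prod_j(1+R_j)-1 .
\end{equation}
The hypotheses give $\sum_jK_j2^{-j}\log x\ll\epsilon_0\log Z$. Hence $G\prod T_j$ and $\prod(1+R_j)$ have size at most $Z^{1/36}$, and Lemma \ref{orth} applies to both with error $O(Z^{-1/4})$. By independence, the right side of \eqref{sandwich} has mean $O(t^2e^{-R})$ under $W$.
\end{proof}

\subsection{Cubic Gauss sums}
For primary $n$ let $\mathsf g(n)=\N(n)^{-1/2}\sum_{r\bmod n}\leg rn e(r/n)$. This has modulus $1$ if $n$ is square free and vanishes otherwise. For primary $d$ and $n$,
\begin{equation}\label{twist}
\mathsf g(dn)=\mathsf g(d)\mathsf g(n)\overline{\leg dn}.
\end{equation}
See \cite[Section 2.2]{BY}. The following estimate rests on work of Heath-Brown and Patterson \cite{HBP}.

\begin{lem}[\bf Baier--Young]\label{gauss}
There is an absolute constant $J$ such that, for $0\ne l\in\OO$, $U>0$ and smooth $\psi$ supported in $[\frac12,2]$,
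\[
\sum_{n\ \mathrm{primary}}\mathsf g(n)\overline{\leg ln}\psi\Big(\frac{\N(n)}U\Big)\ll\|\psi\|_{C^J}\,U^{5/6}\N(l)^{1/4}.
\]
\end{lem}

\begin{proof}
For each fixed $\psi$, \cite[Lemma 3.3]{BY} bounds the sum by $O_{\psi,\epsilon}(U^{1/2+\epsilon}\N(l)^{1/4}+U^{5/6}\N(l)^\epsilon)$, and the sum is empty if $U<\frac12$. So the sums divided by $U^{5/6}\N(l)^{1/4}$ form a pointwise bounded family of continuous functionals on the Fr\'echet space of such $\psi$. The Banach--Steinhaus theorem gives the uniformity in $\psi$.
\end{proof}

\section{PROOF OF PROPOSITION \ref{PA}}

Put $\delta=10^{-4}$. Fix a smooth function $V_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12+\delta]$ and to $0$ on $[\frac12+2\delta,\infty)$. Set
\[
V(t)=V_0\Big(\frac{\log t}{\ell}\Big),\qquad A(w,\chi)=\sum_\fn\frac{\chi(\fn)}{\N(\fn)^w}V(\N(\fn)).
\]
The Mellin transform $\widehat V(u)=-u^{-1}\int V_0'(t)Y^{ut}dt$ has a single pole, at $0$, with residue $1$. For any fixed $D$, integration by parts gives
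\[
\widehat V(u)\ll_D\frac{\max(Y^{(1/2+\delta)\Re u},Y^{\Re u})}{|u|(1+|u|\ell)^{D}}.
\]
Since $\eta\ell\ge1$, it follows that for $\beta\asymp\eta$,
\begin{equation}\label{mellin}
\int_{(-\beta)}|\widehat V(u)|\Big(1+\frac{|u|}\eta\Big)^C|du|\ll Y^{-\beta/2},\qquad
\int_{(\beta)}|\widehat V(u)|\Big(1+\frac{|u|}\eta\Big)^C|du|\ll Y^{\beta}.
\end{equation}

\subsection{A twisted mean square}

\begin{lem}\label{twisted}
If $\frac12-\delta\le\Re w\le2$ and $\N(\fm)\le Y^\delta$, then
\[
\tE_Y|A(w,\chi_c)|^2\chi_c(\fm)=\E|A(w,\tX)|^2\tX(\fm)+O(|w|^JY^{-1/20}).
\]
\end{lem}

\begin{proof}
As in Heath-Brown's work on the cubic large sieve \cite{HB}, we open the square and use Poisson summation. Apply \eqref{poisson} to $g(c)=\chi_c(\fn_1\fn_2^2\fm)$, where $q$ generates the radical of $\fl\fm\fn_1\fn_2$. The terms with $h=0$ give the main term, and those with $\N(h)>Y^{\delta-1}\N(q)$ are negligible. Since $\N(\fl\fm\fn_1\fn_2)\le3Y^{1+5\delta}$, all other terms have $\N(h)\ll Y^{6\delta}$ and $\N(q)\ge Y^{1-\delta}$.

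Write $\fn_i=\fu_i\langle v_i\rangle$, where $v_i$ is primary and is the product of the primes of $\fn_i$ that divide $\fl\fm\fn_1\fn_2$ exactly once. Then $\N(\fu_1\fu_2)\le(\N(\fl\fm\fn_1\fn_2)/\N(q))^2$. So it is enough to estimate the sum of all terms with
\[
0<\N(h)\le Y^{7\delta},\qquad\N(\fu_1\fu_2)\le Y^{13\delta}.
\]

Fix $h,\fu_1,\fu_2$ and $v_2$. Take $q=rv_1v_2$, where $r$ generates the radical of $\fl\fm\fu_1\fu_2$. Let $t$ be the primary generator of the part of $\fu_1\fu_2^2\fm$ prime to $3$. Then $g(c)=\leg ct\leg c{v_1}\overline{\leg c{v_2}}$. Factor $\hat g(h)$ by the Chinese remainder theorem. The cross term $\leg{v_2}{v_1}\overline{\leg{v_1}{v_2}}$ equals $1$ by cubic reciprocity, and $\leg{v_1}t=\leg t{v_1}$. Thus
\[
\hat g(h)=\frac{\Theta}{\N(v_1v_2)^{1/2}}\,\mathsf g(v_1)\overline{\leg l{v_1}},\qquad l=h(rt\sqrt{-3})^2,\qquad\N(l)\le Y^{90\delta},
\]
where $|\Theta|\le1$ and $\Theta$ does not depend on $v_1$. The right side vanishes unless $v_1$ is square free and prime to $r$. So the only condition left on the primary element $v_1$ is $(v_1,v_2)=1$.

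Insert a smooth dyadic partition with $\N(v_1)\asymp U$. Since $\N(rv_2)\ll Y^{1/2+16\delta}$, the exponential in \eqref{poisson} is negligible unless $U\ge Y^{1/2-17\delta}$. That exponential and $V(\N(\fn_1))$ have bounded derivatives as functions of $\N(v_1)/U$. Remove the condition $(v_1,v_2)=1$ by M\"obius inversion, and use \eqref{twist} and Lemma \ref{gauss}. Noting that $\N(\fn_1\fn_2)^{1/2-\Re w}\ll Y^{2\delta}$, we find that the sum over $v_1$ is
\[
\ll\frac{|w|^JY^{2\delta}}{\N(\fu_1\fu_2)^{1/2}\N(v_2)U}\sum_{d\mid v_2}\Big(\frac U{\N(d)}\Big)^{5/6}\N(dl)^{1/4}\ll\frac{|w|^JY^{-1/12+28\delta}}{\N(\fu_1\fu_2)^{1/2}\N(v_2)}.
\]
Summing over $U,v_2,\fu_1,\fu_2$ and $h$ gives $O(|w|^JY^{-1/12+43\delta})$, which is enough.
\end{proof}

\subsection{The mollifier in the random model}
Let $x=Y^{\epsilon_1/H}$, so that $\eta\log x=\epsilon_1H$, and let $|s-\sigma|\le\eta/2$. For $j\ge0$ put $K_j=2\lceil H\rceil+2j$ and
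\[
Z_j(s,\chi)=-\sum_{x^{2^{-j-1}}<\N(\fp)\le x^{2^{-j}}}\log\Big(1-\frac{\chi(\fp)}{\N(\fp)^s}\Big),\qquad
\mathcal M(s,\chi)=\prod_j\sum_{r<K_j}\frac{(-Z_j(s,\chi))^r}{r!}.
\]
Then $\mathcal M$ is a polynomial of size $x^{O(H)}\le Y^{\delta/3}$. We shall use the inequality
\begin{equation}\label{taylor}
\Big|e^z\sum_{r<K}\frac{(-z)^r}{r!}-1\Big|\le e^{2|z|}\frac{|z|^K}{K!}\qquad(z\in\mathbb C).
\end{equation}

By \eqref{hoeff}, the Euler product $L(w,\tX)$ converges in every $L^p$, $p<\infty$, for $\Re w>\frac12$. It is a holomorphic $L^2$-valued function there, bounded on each smaller half-plane.

The sum of $1/\N(\fp)$ over a block is $O(1)$, and $Z_j(s,\tX)$ has mean $O(1)$. Hence $\|Z_j(s,\tX)\|_p\ll\sqrt p$ for all $p\ge1$. For $z=Z_j(s,\tX)$ and $K=K_j$, the right side of \eqref{taylor} therefore has $L^4$ norm $O(e^{-K_j})$. The part of $\log L(s,\tX)$ with $\N(\fp)>x$ has $L^p$ norm $O(\sqrt p\,x^{-\eta/2})$. The blocks and this tail are independent, so
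\begin{equation}\label{model1}
\|L(s,\tX)\mathcal M(s,\tX)-1\|_4\ll e^{-\theta H}.
\end{equation}

If $\Re w\ge\frac12+\frac\eta8$, then
\[
\sum_\fp|\N(\fp)^{-w}-\N(\fp)^{-s}|^2\ll\sum_\fp\frac{\min(1,|w-s|\log\N(\fp))^2}{\N(\fp)^{1+\eta/4}}\ll\log\Big(2+\frac{|w-s|}\eta\Big).
\]
By \eqref{hoeff}, $\|L(w,\tX)/L(s,\tX)\|_4\ll(1+|w-s|/\eta)^C$. Together with \eqref{model1} this gives
\begin{equation}\label{model2}
\|L(w,\tX)\mathcal M(s,\tX)\|_2\ll(1+|w-s|/\eta)^C .
\end{equation}
For $\Re w\ge\frac12+\frac\eta4$ we have
\[
A(w,\tX)=L(w,\tX)+\frac1{2\pi i}\int_{(-\eta/8)}L(w+u,\tX)\widehat V(u)\,du .
\]
By \eqref{mellin} and \eqref{model2}, the last term times $\mathcal M(s,\tX)$ has $L^2$ norm $O(Y^{-\eta/16}(1+|w-s|/\eta)^C)$. Note that $Y^\eta=e^{H^2}$.

We now return to the family. Write $\|G\|_Y=(\E_Y|G(\chi_c)|^2)^{1/2}$. Majorize $\E_Y$ by $\tE_Y$ and expand the square. Use Lemma \ref{twisted} for $|A\mathcal M|^2$, and \eqref{short} for the cross term $A\mathcal M$. We obtain
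\begin{equation}\label{fam}
\|A(s)\mathcal M(s)-1\|_Y\ll e^{-\theta H},\qquad\|A(w)\mathcal M(s)\|_Y\ll\Big(1+\frac{|w-s|}\eta\Big)^C\quad\big(\tfrac12+\tfrac\eta4\le\Re w\le2\big).
\end{equation}

\subsection{The mollified second moment}
For $c\in\cC(Y)$ the functional equation reads $L(z,\chi_c)=\Xi_c(z)L(1-z,\overline\chi_c)$, where
\[
\Xi_c(z)=\varepsilon_c\Big(\frac{3\N(c)}{4\pi^2}\Big)^{\frac12-z}\frac{\Gamma(1-z)}{\Gamma(z)},\qquad|\varepsilon_c|=1.
\]
In any fixed vertical strip with $\Re z\le\frac12$ we have $\Xi_c(z)\ll(Y(1+|z|)^2)^{1/2-\Re z}$.

Let $|w|\le\frac54$ and $\Re w\ge\frac12-\delta$. Write $A(w,\chi_c)$ as a Mellin integral, move the line to $\Re u=-D$ with $D=2/\delta$, and apply the functional equation. On that line we may replace $L(1-w-u,\overline\chi_c)$ by $A(1-w-u,\overline\chi_c)$, at a total cost of $O(Y^{\delta+D+(1/2+\delta)(5/4-2D)})=O(Y^{-2})$. Moving the line back, we get
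\begin{equation}\label{afe}
L(w,\chi_c)=A(w,\chi_c)-\frac1{2\pi i}\int_{(-\beta)}\Xi_c(w+u)\overline{A(1-\bar w-\bar u,\chi_c)}\,\widehat V(u)\,du+O(Y^{-2})
\end{equation}
whenever $0<\beta\le2$ and $\Re w-\beta\le\frac12$.

Take $w=s$. Write $\Re s=\frac12+\eta'$, so that $\eta/2\le\eta'\le3\eta/2$, and take $\beta=3\eta'/2$. The point $1-\bar s-\bar u$ has real part $\frac12+\eta'/2$ and lies within $O(|u|)$ of $s$. By Minkowski's inequality, \eqref{fam} and \eqref{mellin}, the integral times $\mathcal M(s)$ has norm $O(Y^{\eta'/2-3\eta'/4})$. Hence
\begin{equation}\label{moll}
\|L(s)\mathcal M(s)-1\|_Y\ll e^{-\theta H}\qquad(|s-\sigma|\le\eta/2).
\end{equation}

Next let $\eta\le10^{-5}$ and $|w-\sigma|=8\eta$. We have $A(w,\tX)=\frac1{2\pi i}\int_{(8\eta)}L(w+u,\tX)\widehat V(u)du$. So \eqref{model2}, \eqref{mellin} and Lemma \ref{twisted} give $\|A(w)\mathcal M(\sigma)\|_Y\ll Y^{8\eta}$. Using \eqref{afe} with $\beta=10\eta$, and \eqref{fam} for the integral, we get
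\begin{equation}\label{big}
\|L(w)\mathcal M(\sigma)\|_Y\ll Y^{17\eta}=e^{17H^2}.
\end{equation}

\subsection{Completion of the proof}
Let $G$ be holomorphic on a closed disc and $K\ge1$. On a concentric disc of at most $7/8$ the radius, $|G|^K$ is at most $15$ times its mean over the boundary of the larger disc.

Let $\mathcal D$ be the disc $|s-\sigma|\le\eta/4$. By this remark, \eqref{moll} and Markov's inequality, $L\mathcal M=1+O(e^{-\theta H})$ on $\mathcal D$ outside a proportion $O(e^{-\theta H})$ of $\cC(Y)$. In the same way Lemma \ref{mom} gives $\E_Y\max_{\mathcal D}|Z_j|^{K_j}\le(CK_j)^{K_j/2}$. Thus $\max_{\mathcal D}|Z_j|\le K_j/20$ for all $j$, outside a proportion $O(e^{-H})$. For such $c$, \eqref{taylor} gives $\mathcal M\exp(\sum_jZ_j)=1+O(e^{-H})$ on $\mathcal D$. Therefore
\[
L(s,\chi_c)\exp\Big(-\sum_jZ_j(s,\chi_c)\Big)=1+O(e^{-\theta H})\qquad(s\in\mathcal D).
\]
In (Case 1) take the logarithm of the modulus at $s=\sigma$. In (Case 2) apply Cauchy's estimate to the logarithm. This proves (i). Part (ii) follows in the same way from \eqref{big}, since $|L(\sigma,\chi_c)\mathcal M(\sigma,\chi_c)|\ge\frac12$ for the $c$ retained.

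Finally fix $\sigma$. If $\sigma\le1$, put $x_1=Y^{\epsilon_1/H}$ and use (i). If $\sigma>1$, put $x_1=e^{\sqrt\ell}$ and use absolute convergence. In both cases $\cL_c(\sigma)=P_{x_1}(\chi_c)+O(e^{-\theta\sqrt\ell})$ outside a proportion $O(e^{-\theta\sqrt\ell})$. By Lemma \ref{mom}, \eqref{local} and \eqref{tail}, $\E_Y|P_{x_1}-P_{\ell^B}|^2\ll\ell^{-12\sigma}$. Chebyshev's inequality gives the last assertion. \qed

\section{PROOF OF PROPOSITION \ref{PB}}

\subsection{Parts (i) and (ii)}
Apply Lemma \ref{fund} with $Z=Y$, $g_\fp=Tf_\fp$ and $t=y/T$. Take $R=H$ in (i) and $R=\sqrt\ell$ in (ii). The hypotheses hold by \eqref{tail}. Since also $P_x\ll x$, we get
\[
\E_Ye^{iyP_x(\chi_c)}-\varphi_\sigma(y)\ll(y/T)^2e^{-R}+\min(|y|x,Y^{-1/4})+|y|\,\E|P_\infty(X)-P_x(X)|.
\]
Hence $I(x,T)\ll e^{-R}+Y^{-1/5}+T\,\E|P_\infty(X)-P_x(X)|$. In (i) the last mean is $O(\eta^{-\nu}e^{-\theta H})$ by \eqref{tail}, and $T\eta^{-\nu}\le H^2$. In (ii) it is $O(\ell^{-6\sigma})$. This proves both parts.

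\subsection{Part (iii)}
We first show that there is $\theta_0=\theta_0(\sigma)>0$ such that
\begin{equation}\label{bias}
\E_Y\chi_c(\fm)=\E X(\fm)+O(Y^{-\theta_0/2})
\end{equation}
for every $\fm$, of any size, whose prime factors have norm at most $x=\ell^B$.

As a function of the ideal $\langle c\rangle$, with $c$ primary, $\chi_c(\fm)$ is a ray class character. Detect the condition $c\equiv1\pmod9$ by ray class characters modulo $9$. We must then sum characters $\psi$ over square free ideals. Their modulus has norm $e^{O(x)}$, and the generating series is $L(s,\psi)/L(2s,\psi^2)$.

Let $L^*$ be the primitive $L$-function attached to $\psi$, multiplied by $(s-1)/(s+1)$ if $\psi$ is principal, and let $|t|\le Y$. By the zero-free hypothesis and the Borel--Carath\'eodory theorem, $\log L^*(s)\ll x$ for $|s-2-it|\le\frac{17}{16}$. Also $\log L^*(s)\ll_{\theta_0}1$ for $|s-2-it|\le1-\theta_0$. For small $\theta_0$, the three circles theorem gives $\log L^*(s)\ll x^{O(\theta_0)}\ll\sqrt\ell$ in the region $\Re s\ge1-\theta_0$, $|\Im s|\le Y$. The missing Euler factors are $e^{O(\sqrt\ell)}$ there.

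Perron's formula now evaluates each sum with error $O(Y^{1-\theta_0/2})$. A pole occurs only when the part of $\fm$ prime to $3$ is a cube. The main term is then that for $\fm=\OO$ multiplied by $\prod_{\fp\mid\fm,\,\fp\ne\fl}(1+\N(\fp)^{-1})^{-1}=\E X(\fm)$. This proves \eqref{bias}.

We now repeat the proof of Lemma \ref{fund} for $g_\fp=Tf_\fp$, with \eqref{bias} in place of Lemma \ref{orth}. Only the sums of the absolute values of the coefficients matter. Let $\epsilon>0$ be small, $z=\epsilon\ell\ell_2$ and $T=z^\sigma\ell_2^{-\nu}$. Let $G$ collect the primes of norm at most $z$. Its coefficient sum is $Y^{O(\epsilon)}$.

For the other primes use the $O(\ell_2)$ blocks $2^jz<\N(\fp)\le\min(2^{j+1}z,x)$. The $j$-th block has $O(\epsilon2^j\ell)$ primes, each with $\|g_\fp\|\ll2^{-j\sigma}$. So $v_j\ll\epsilon\ell2^{-2\eta j}$, and $S_j$ has coefficient sum $L_j\ll\epsilon2^j\ell$. Let $K_j$ be the least even integer exceeding $C\epsilon\ell2^{-2\eta j}+\sqrt\ell$. The coefficient sums of $T_j$ and $1+R_j$ are at most
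\[
\sum_{r\le K_j}\frac{L_j^r}{r!}\le\big(e(1+L_j/K_j)\big)^{K_j}=e^{O((j+1)K_j)}.
\]
Hence both polynomials in \eqref{sandwich} have coefficient sum $Y^{O(\epsilon)}\le Y^{\theta_0/4}$, once $\epsilon$ is small in terms of $\sigma$. It follows that
\[
\E_Ye^{iyP_x(\chi_c)}=\E e^{iyP_x(X)}+O\big((y/T)^2\ell_2e^{-\sqrt\ell}+Y^{-\theta_0/4}\big)\qquad(|y|\le T),
\]
and we finish as in part (ii). \qed

\section{PROOF OF PROPOSITION \ref{PC}}\label{S6}

In this section $\sigma>1$ is fixed, $x=\ell^B$, $T=\ell^\sigma\ell_2^{-2}$, and we write $P(c)=P_x(\chi_c)$.

\subsection{A bilinear estimate}
We first describe the idea, ignoring powers of $\ell_2$. There are about $e^{mh}$ tuples $(a_1,\dots,a_m)$ of elements of norm at most $e^h$. We can therefore group them so that, within a group, the values $\chi_{a_i}(\fp)$ agree up to order at all primes of norm up to about $mh$. These primes then cancel from the phase. The remaining primes have variance about $y^2m(mh)^{1-2\sigma}$, and Lemma \ref{fund} applies if this is less than $\ell$. Increasing $m$ helps exactly when $\sigma>1$.

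\begin{lem}\label{bil}
Let $3\le Q_1\le Y$, $Y^{1/4}\le Q_2\le Y$ and $h=\log Q_1$. Suppose that $T/2\le|y|\le(h\ell\ell_2^{-10-4\eta})^\eta$. Then for any coefficients with $|\lambda_a|,|\lambda'_b|\le1$,
\[
\sum_{\N(a)\le Q_1}\ \sum_{\N(b)\le Q_2}\lambda_a\lambda'_be^{iyP(ab)}\ll Q_1Q_2\exp(-\theta\ell_2^3).
\]
\end{lem}

\begin{proof}
Put
\[
z=(|y|\ell_2^{-2})^{1/\eta},\qquad z_0=z\ell_2^{-2},\qquad m=\lceil z\ell_2/h\rceil,\qquad v=\sum_{z_0<\N(\fp)\le x}\omega_\fp^2\asymp z_0^{-2\eta}\ell_2^{2\nu-1}.
\]
Let $\mathcal P$ be the set of primes with $z<\N(\fp)\le2z$, and let $n=\#\mathcal P\asymp z/\ell_2$. The range of $y$ gives $\ell^{1+1/(3\eta)}\le z\le h\ell\ell_2^{-10-4\eta}$. Consequently
\begin{equation}\label{param}
h,\,m\ge\ell^{1/(3\eta)},\qquad m\ll\ell\ell_2^{-9},\qquad y^2mv\ll\ell\ell_2^{-4},\qquad ny^2z^{-2\sigma}\asymp\ell_2^3,\qquad\ell=o(z_0).
\end{equation}

Let $\lambda^*_a=\lambda_ae^{\N(a)/Q_1-1}$ for $\N(a)\le Q_1$ and $\lambda^*_a=0$ otherwise, so that $|\lambda_a^*|\le1$. Let $\Sigma(b)$ be the average $\tE_{Q_1}$ over $a$ of $\lambda^*_ae^{iyP(ab)}$. By H\"older's inequality it suffices to prove
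\begin{equation}\label{goal}
\big(\tE_{Q_2}|\Sigma(b)^m|^2\big)^{1/2}\ll\exp(-\theta m\ell_2^3).
\end{equation}
Let $\mathbf a=(a_1,\dots,a_m)$ have independent entries, each with the law underlying $\tE_{Q_1}$. Then $\Sigma(b)^m$ is the expectation of $\prod_i\lambda^*_{a_i}e^{iyP(a_ib)}$.

\smallskip
\emph{Step 1. Exceptional indices.} Consider the vectors $\mathbf u_i=(\omega_\fp\chi_{a_i}(\fp))_{z_0<\N(\fp)\le x}$, which satisfy $|\mathbf u_i|^2\le v$. Recursively, let $\mathbf s_i$ be the sum of $\mathbf u_j$ over the non-exceptional $j<i$, and call $i$ \emph{exceptional} if $\Re\langle\mathbf u_i,\mathbf s_i\rangle>v$. Then $|\mathbf s_i|^2\le3mv$ for all $i\le m+1$.

Given $a_1,\dots,a_{i-1}$, the inner product is a linear form in the $\chi_{a_i}(\fp)$. The sum of the squared moduli of its coefficients is at most
\[
3mv\max_{\N(\fp)>z_0}\omega_\fp^2\ll mv^2\ell_2/z_0\ll v^2\ell_2^4/h .
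\]
By Lemma \ref{mom} with $K\asymp h\ell_2^{-5}$, the conditional probability that $i$ is exceptional is at most $\exp(-\theta h\ell_2^{-5})$. So the probability of more than $m\ell_2^{-3}$ exceptional indices is at most $2^m\exp(-\theta mh\ell_2^{-8})\le\exp(-m\ell_2^3)$. We discard these tuples. We also discard those with some $\N(a_i)>Q_1$, which contribute nothing.

\smallskip
\emph{Step 2. Cells.} Place two of the remaining tuples in the same \emph{cell} if they have the same exceptional indices, the same entries at these indices, and the same multiset $\{\chi_{a_i}(\fp)\}_{i\le m}$ for every $\fp$ with $\N(\fp)\le z_0$. The number of cells is at most
\begin{equation}\label{cells}
2^m(CQ_1)^{m\ell_2^{-3}}(m+1)^{O(z_0/\ell_2)}=e^{O(z_0)}=e^{o(n)}.
\end{equation}

For two tuples $\mathbf a,\mathbf a'$ put $\Delta_\fp=\sum_i(\chi_{a_i}(\fp)-\chi_{a_i'}(\fp))$. Suppose that they lie in the same cell. Then
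\[
\sum_{z_0<\N(\fp)\le x}\omega_\fp^2|\Delta_\fp|^2=|\mathbf s_{m+1}-\mathbf s'_{m+1}|^2\le12mv .
\]
By \eqref{local},
\[
y\sum_i\big(P(a_ib)-P(a_i'b)\big)=\sum_{z_0<\N(\fp)\le x}g_\fp(\chi_b(\fp)),\qquad g_\fp(\xi)=2y\alpha_\fp\Re(\Delta_\fp\xi)+y\beta_\fp\Delta'_\fp|\xi|^2,
\]
with integers $|\Delta_\fp'|\le m\le z_0$. Thus $\|g_\fp\|\ll|y|\omega_\fp(|\Delta_\fp|+1)$, and \eqref{param} gives $\sum\|g_\fp\|^2\log\N(\fp)\ll\ell\ell_2^{-3}$. Lemma \ref{fund}, with $Z=Q_2$ and $R=\ell\ell_2^{-2}$, yields
\begin{equation}\label{inner}
\tE_{Q_2}\exp\Big(i\sum_\fp g_\fp(\chi_b(\fp))\Big)=\prod_\fp\E e^{ig_\fp(\tX(\fp))}+O(e^{-m\ell_2^3}).
\end{equation}

Let $\rho=\epsilon\sqrt m$, where $\epsilon$ is a small absolute constant chosen below. Call $\mathbf a$ and $\mathbf a'$ \emph{close} if $|\Delta_\fp|\le\rho$ for at least half of the $\fp\in\mathcal P$. Suppose that they are in the same cell and are not close. Only $O(y^2mv)=o(n)$ primes of $\mathcal P$ have $|2y\alpha_\fp\Delta_\fp|>1$. So at least $n/4$ of them satisfy $|y|z^{-\sigma}\sqrt m\ll|2y\alpha_\fp\Delta_\fp|\le1$. By Lemma \ref{decay}(i) and \eqref{param}, the average \eqref{inner} is then $O(\exp(-\theta m\ell_2^3))$.

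\smallskip
\emph{Step 3. Close pairs are rare.} Fix $\mathbf a'$, and let $\mathbf a$ be random and unrestricted. Fix $\mathcal P'\subset\mathcal P$ with $n'\ge n/2$ elements. For $u\in\mathbb C^{\mathcal P'}$ put
\[
\Phi(u)=\tE_{Q_1}\exp\Big(i\Re\sum_{\fp\in\mathcal P'}u_\fp\chi_a(\fp)\Big).
\]
Let $\mathcal U$ be the box $|\Re u_\fp|,|\Im u_\fp|\le1/\rho$. On it $|u|^2\le2n/\rho^2\ll h\ell_2^{-2}$. Lemma \ref{fund}, with $Z=Q_1$ and $R=\epsilon_0h/\log x$, and Lemma \ref{decay}(i) give
\[
|\Phi(u)|\le e^{-\theta_1|u|^2}+O(e^{-\theta h/\ell_2})\le(1+1/m)e^{-\theta_1|u|^2}\qquad(u\in\mathcal U),
\]
with $\theta_1>0$ absolute.

The indicator of $[-\rho,\rho]$ is at most $2\rho\int_{-1/\rho}^{1/\rho}(1-\rho|u|)e^{iut}du$. Apply this to the real and imaginary parts of each $\Delta_\fp$. The probability that $|\Delta_\fp|\le\rho$ for all $\fp\in\mathcal P'$ is then at most
\[
(2\rho)^{2n'}\int_{\mathcal U}|\Phi(u)|^m\,du\le e\Big(\frac{4\pi\rho^2}{\theta_1m}\Big)^{n'}\le e\cdot100^{-n'},
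\]
if $\epsilon$ is small. Summing over $\mathcal P'$, we see that $\mathbf a$ is close to $\mathbf a'$ with probability $O(5^{-n})$.

\smallskip
\emph{Step 4. Summation over cells.} Consider the contribution to $\Sigma(b)^m$ of a cell of probability $p$. By Steps 2 and 3, its mean square over $b$ is $O(p^2\exp(-\theta m\ell_2^3)+p\,5^{-n})$. By the triangle inequality, Step 1 and \eqref{cells}, the left side of \eqref{goal} is
\[
\ll\exp(-\theta m\ell_2^3)+e^{o(n)}5^{-n/2}.
\]
Since $n\ge m\ell_2^3$, this proves \eqref{goal}.
\end{proof}

\subsection{The classes $\cC_j$}
Order the primary primes by norm, breaking ties in a fixed way. For primary square free $c\ne1$, let $c^*$ be $c$ divided by its last prime factor. For $\ell_2^2\le h\le\ell/4$, split $\cC(Y)\setminus\cC(Y^{3/4})$ into
\[
\mathcal G(h)=\{c:\N(c^*)>e^h\}\qquad\text{and}\qquad\mathcal B(h)=\{c:\N(c^*)\le e^h\}.
\]

\begin{lem}\label{good}
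If $T/2\le|y|\le(h\ell\ell_2^{-10-4\eta})^\eta$, then $\sum_{c\in\mathcal G(h)}e^{iyP(c)}\ll Ye^{-\ell_2^2}$.
\end{lem}

\begin{proof}
List the prime factors of $c$ in order. Let $a$ be the shortest initial product of norm greater than $e^h$, and let $b=c/a$. Then $b\ne1$ and $\N(a)\le e^h\N(b)$, so $\N(b)>Y^{1/4}$. This identifies $\mathcal G(h)$ with the set of pairs of primary square free elements $a,b$ for which
\[
\N(a^*)\le e^h<\N(a),\qquad\N(b)>Y^{1/4},\qquad ab\equiv1\pmod9,\qquad Y^{3/4}<\N(ab)\le Y,
\]
and the last prime of $a$ precedes the first prime of $b$.

Split into classes modulo $9$, and into $O(\ell^2)$ dyadic ranges $Q_1/2<\N(a)\le Q_1\le Y$, $Q_2/2<\N(b)\le Q_2\le Y$. Here $Q_1Q_2\le4Y$, $\log Q_1\ge h$ and $Q_2\ge Y^{1/4}$. Three conditions still link $a$ and $b$. Each has the form $r_1(a)\le r_2(b)$ with integers $r_1,r_2\ll Y$. It is detected by
\[
\int_0^1e^{2\pi it(r_2-r_1)}\sum_{0\le r\le CY}e^{-2\pi irt}\,dt,
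\]
at the cost of a factor $O(\ell)$. Lemma \ref{bil} now bounds the sum by $O(Y\ell^5\exp(-\theta\ell_2^3))$.
\end{proof}

\begin{lem}\label{bad}
Let $\mathcal I$ be an interval of length $1/T$. Then $P(c)\in\mathcal I$ for $O(Y/T)$ elements of $\cC(Y)$, and for $O(hY/(\ell T))$ elements of $\mathcal B(h)$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of square free ideals of norm at most $Y^{1/4}$ with no prime factor of norm at most $e^h$. The last prime of any $c\in\mathcal B(h)$ has norm greater than $Y^{1/2}$, so no member of $\mathcal S$ other than $\OO$ divides $c$. Selberg's sieve (see \cite[Chapter 6]{IK}) gives real weights $\rho_\fd$ on $\mathcal S$ with $\rho_{\OO}=1$, $|\rho_\fd|\le1$ and
\[
\sum_{\fd_1,\fd_2}\frac{\rho_{\fd_1}\rho_{\fd_2}}{\N([\fd_1,\fd_2])}=\Big(\sum_{\fd\in\mathcal S}\prod_{\fp\mid\fd}\frac1{\N(\fp)-1}\Big)^{-1}\ll\frac1\ell\prod_{\N(\fp)\le e^h}\Big(1-\frac1{\N(\fp)}\Big)^{-1}\ll\frac h\ell .
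\]
Fix $t_0\in\mathcal I$, and let $\Psi(t)=T^{-1}\int_{-T}^T(1-|y|/T)e^{iy(t-t_0)}dy$. This function is non-negative, and it is $\gg1$ on $\mathcal I$. So the second count is
\[
\ll\sum_{c\in\OO}\Big(\sum_{\fd\mid c}\rho_\fd\Big)^2\Psi(P(c))e^{-\N(c)/Y}=\sum_{\fd_1,\fd_2}\rho_{\fd_1}\rho_{\fd_2}\sum_{b\in\OO}\Psi(P(db))e^{-\N(db)/Y},
\]
where $d$ generates $[\fd_1,\fd_2]$.

Since $e^h>x$, the value $\chi_d(\fp)$ is a root of unity for $\N(\fp)\le x$. Hence $P_x(\chi_d\tX)$ has the law of $P_x(\tX)$. Apply Lemma \ref{fund} with $Z=Y/\N(d)\ge Y^{1/2}$, $R=\sqrt\ell$ and $g_\fp(\xi)=Tf_\fp(\chi_d(\fp)\xi)$. The inner sum equals
\[
\frac{2\pi Y}{\sqrt3\,\N(d)}\Big(\E\Psi(P_x(\tX))+O(e^{-\sqrt\ell})\Big).
\]
We have $\E\Psi(P_x(\tX))\ll1/T$ by Lemma \ref{decay}(iii), and $\sum_{\fd_1,\fd_2}1/\N([\fd_1,\fd_2])\ll\ell^3$. This proves the second bound. The first follows in the same way with the single weight $\rho_{\OO}=1$.
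\end{proof}

\begin{proof}[Proof of Proposition \ref{PC}]
Let $h_j=2^{-j}\ell$, and let $j_0$ be the largest integer with $h_{j_0}\ge\ell_2^2$. Put
\[
\cC_2=\mathcal G(h_2),\qquad\cC_j=\mathcal G(h_j)\setminus\mathcal G(h_{j-1})\quad(3\le j\le j_0),\qquad\cC_{j_0+1}=\mathcal B(h_{j_0}).
\]
For $j\ge3$ we have $\cC_j\subset\mathcal B(h_{j-1})$, so (i) follows from Lemma \ref{bad}. For $j\le j_0$, part (ii) follows from Lemma \ref{good}, applied to $\mathcal G(h_j)$ and, when $j\ge3$, to its subset $\mathcal G(h_{j-1})$. For $j=j_0+1$ the range of $y$ in (ii) is empty.
\end{proof}

\end{document}
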